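\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\PVI}{\mathrm{P}_{\mathrm{VI}}}
\DeclareMathOperator{\Tr}{Tr}

\title{\Large\bf B\"acklund Invariance of the Monodromy Data \\
of the Sixth Painlev\'e Equation \\ by Means of a Single Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Inaba, Iwasaki and Saito, the Riemann-Hilbert
correspondence carries every B\"acklund transformation of the sixth
Painlev\'e equation in the affine Weyl group of type
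$\mathrm{D}_4^{(1)}$ to the identity of a cubic surface. We give a
short elementary proof, valid for all parameters. Each coordinate on
the surface is the trace of a matrix in $SL_2(\C)$, so it is enough to
follow one eigenvalue. This is done by integrating one solution once
around one loop. No monodromy matrix has to be computed.
\end{abstract}

\section{Introduction} \label{sec:intro}

Since the work of Okamoto \cite{Okamoto}, the sixth Painlev\'e equation
$\PVI$ has been known to carry an action of the affine Weyl group of
type $\mathrm{D}_4^{(1)}$ by B\"acklund transformations. Four of the five
generators are gauge transformations of the associated second order
Fuchsian equation. The remaining one, $s_0$, changes the monodromy
representation. Inaba, Iwasaki and Saito \cite{IIS} discovered that it
nevertheless preserves the traces of the monodromy around pairs of
singular points, which are the coordinates on the moduli of monodromies.

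Several routes to this theorem are available. The proof in \cite{IIS}
lets two singular points collide along a solution of $\PVI$, and controls
the limit through the normal form of Takano \cite{Takano}. Boalch
\cite[Corollary 35]{Boalch} passed to a system of rank three, on which the
symmetry is a scalar shift, and found its effect on the monodromy from the
results of Balser, Jurkat and Lutz \cite{BJL} on Stokes matrices. One may
instead use the middle convolution of Katz \cite{Katz} and its monodromy as
determined by Dettweiler and Reiter \cite{DR}; see Filipuk \cite{Filipuk},
Haraoka and Filipuk \cite{HF} and Dal Martello \cite{DalMartello}. Closest
to the present paper is the work of Takemura \cite{Takemura}, based on the
Euler transformation of Novikov \cite{Novikov} and of Kazakov and Slavyanov
\cite{KS}. He integrates along Pochhammer contours, obtains the new
monodromy matrices by deforming these contours, and then takes traces of
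products, with a separate discussion when the integrals are linearly
dependent.

These later approaches all determine the transformed monodromy matrices,
which is much more than the theorem asks for. Our purpose is to show that
this step can be omitted. Two matrices in $SL_2(\C)$ have the same trace as
soon as they share an eigenvalue. We therefore take a solution that is
multiplied by a constant along the loop in question, and form its Euler
transform \emph{along that same loop}. The result is again multiplied by a
constant, and the two constants give the common eigenvalue. The argument
needs only the elementary theory of linear differential equations and the
fact that the tangent of a simple closed curve turns once.

We remark that the algebraic ideas used below are not new. The
interpretation of Okamoto's symmetry as a scalar shift of a $3\times3$
matrix is due to Mazzocco \cite{Mazzocco} and Boalch \cite{Boalch}. Our
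matrix is a variant of Mazzocco's, and comes from a variant of the standard
parametrization of rank two systems in \cite{IKSY}. That Euler
transformations produce scalar shifts is classical; see e.g.\ Oshima
\cite{Oshima}. What we add is the one-loop argument (Lemma \ref{lem:loop}),
together with a formula for the matrix that makes the shift evident (Lemma
\ref{lem:key}). No result of the works mentioned above is assumed.

\section{Statement of the Main Result} \label{sec:main}

We adopt the setting of \cite{IIS}. Fix distinct points
$t_1,t_2,t_3\in\C$, put $t_4=\infty$, and let
\[
\K=\{\kappa=(\kappa_0,\dots,\kappa_4)\in\C^5 :
2\kappa_0+\kappa_1+\kappa_2+\kappa_3+\kappa_4=1\}.
\]
Throughout, $\{i,j,k\}=\{1,2,3\}$, sums and products run from $1$ to $3$,
and
\[
q_i=q-t_i,\qquad t_{ij}=t_i-t_j,\qquad P(z)=\prod_i(z-t_i),\qquad
\e(\mu)=e^{2\pi\sqrt{-1}\mu}.
\]
For $\kappa\in\K$ and $(q,p)\in(\C\setminus\{t_1,t_2,t_3\})\times\C$,
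consider the Fuchsian equation
\begin{gather}
f''-v_1f'+v_2f=0, \label{eqn:fuchs}\\
v_1=\frac1{z-q}+\sum_i\frac{\kappa_i-1}{z-t_i},\qquad
v_2=\frac p{z-q}-\sum_i\frac{h_i}{z-t_i}. \label{eqn:coeff}
\end{gather}
Its exponents are $0,\kappa_i$ at $t_i$ and $0,2$ at $q$. The constants
$h_i$ are fixed by two conditions:
\begin{itemize}
\item[(E1)] $z^2v_2\to\kappa_0(\kappa_0+\kappa_4)$ as $z\to\infty$, that is,
$\infty$ is a regular singular point with exponents $\kappa_0$ and
$\kappa_0+\kappa_4$;
\item[(E2)] $q$ is apparent, that is, all solutions are holomorphic there.
\end{itemize}
The $h_i$ are the Hamiltonians of $\PVI$, but their explicit form will not
be needed. Let $\E_t(\kappa)$ be the space of these equations, with
coordinates $(q,p)$.

The group $G\cong W(\mathrm{D}_4^{(1)})$ of B\"acklund transformations is
generated by the following involutions, where $n=1,2,3,4$ and the variables
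not listed are fixed:
\[
\begin{array}{llll}
s_0: & \kappa_0\mapsto-\kappa_0, & \kappa_n\mapsto\kappa_n+\kappa_0, &
q\mapsto q+\kappa_0/p;\\[1mm]
s_i: & \kappa_i\mapsto-\kappa_i, & \kappa_0\mapsto\kappa_0+\kappa_i, &
p\mapsto p-\kappa_i/q_i \qquad (i=1,2,3);\\[1mm]
s_4: & \kappa_4\mapsto-\kappa_4, & \kappa_0\mapsto\kappa_0+\kappa_4. &
\end{array}
\]
An element $s\in G$ acts on $\K$ by an affine map $\sigma$ and gives, for
each $\kappa$, a birational map from $\E_t(\kappa)$ to
$\E_t(\sigma(\kappa))$.

We turn to the monodromy. Take a standard system of simple loops
$\gamma_1,\gamma_2,\gamma_3$, meeting only at the base point, such that
$\gamma_i$ encircles $t_i$ positively and
$\gamma_4=(\gamma_1\gamma_2\gamma_3)^{-1}$ encircles $\infty$. Let $M_n$ be
the monodromy along $\gamma_n$ of the normalized solutions
\begin{equation} \label{eqn:normal}
F=(z-q)^{-1}\prod_i(z-t_i)^{-\kappa_i/2}\cdot f .
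\end{equation}
The exponents show that $M_n\in SL_2(\C)$ and that $a_n=\Tr M_n$ is given by
$a_i=2\cos\pi\kappa_i$ and $a_4=-2\cos\pi\kappa_4$. Put
\begin{gather*}
x_i=\Tr(M_jM_k),\qquad \theta_i=a_ia_4+a_ja_k \qquad (i=1,2,3),\\
\theta_4=a_1a_2a_3a_4+a_1^2+a_2^2+a_3^2+a_4^2-4 .
\end{gather*}
Fricke's relation (see \cite{Magnus}) says that $x=(x_1,x_2,x_3)$ lies on
the cubic surface
\[
\Su(\theta):\quad x_1x_2x_3+x_1^2+x_2^2+x_3^2
-\theta_1x_1-\theta_2x_2-\theta_3x_3+\theta_4=0 .
\]
The Riemann-Hilbert correspondence is the map
$\RH:\E_t(\kappa)\to\Su(\theta)$, $(q,p)\mapsto x$.

\begin{thm}[Main Theorem; Inaba, Iwasaki and Saito] \label{thm:main}
For every $s\in G$ and every $\kappa\in\K$ we have
$\theta(\sigma(\kappa))=\theta(\kappa)$, and the following diagram commutes
wherever $s$ is defined:
\[
\begin{CD}
\E_t(\kappa) @>s>> \E_t(\sigma(\kappa))\\
@V{\RH}VV @VV{\RH}V\\
\Su(\theta) @>>{\mathrm{id}}> \Su(\theta).
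\end{CD}
\]
\end{thm}

In other words, the transformation $r$ of $\Su(\theta)$ induced by $s$
through $\RH$ is the identity. This is Theorem 2.3 of \cite{IIS}. The
invariance of $\theta$ is attributed there to Terajima.

The rest of the paper is arranged as follows. The generators
$s_1,\dots,s_4$ are dealt with in \S\ref{sec:gauge}. In \S\ref{sec:okubo}
the generator $s_0$ is turned into a scalar shift. The theorem is proved in
\S\ref{sec:eigen}, using a lemma on eigenvalues that is established in
\S\ref{sec:euler}. As a complement, we check in \S\ref{sec:unique} that no
other lift of $\sigma$ covers the identity.

\section{Gauge Transformations} \label{sec:gauge}

The following standard fact lets us recognize equation \eqref{eqn:fuchs}
without computing the $h_i$.

\begin{lem} \label{lem:unique}
Given $(q,p,\kappa)$, at most one function $v_2$ of the form
\eqref{eqn:coeff} satisfies {\rm(E1)} and {\rm(E2)}.
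\end{lem}

\begin{proof}
Let $c_1,c_2$ be the constant terms in the Laurent expansions of $v_1,v_2$
at $q$. By (E2) there is a holomorphic solution with $f(q)=1$. The terms of
order $-1$ and $0$ in \eqref{eqn:fuchs} give $f'(q)=p$ and $c_2=p(c_1-p)$.
So the difference of two candidates for $v_2$ vanishes at $q$. By (E1) this
difference is a constant multiple of $1/P(z)$, and hence it is zero.
\end{proof}

\begin{lem} \label{lem:gauge}
The transformations $s_1,s_2,s_3,s_4$ preserve $x$ and $\theta$.
\end{lem}

\begin{proof}
This is the usual argument, as in \cite[\S6]{IIS}. The transformation $s_4$
only exchanges the exponents at $\infty$, so it does not change the
equation. For $i=1,2,3$, the substitution $f=(z-t_i)^{\kappa_i}\bar f$ gives
an equation with coefficients
\[
\bar v_1=v_1-\frac{2\kappa_i}{z-t_i},\qquad
\bar v_2=v_2-\frac{\kappa_i}{z-t_i}\Bigl(v_1-\frac{\kappa_i-1}{z-t_i}\Bigr).
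\]
These have the form \eqref{eqn:coeff}, with $-\kappa_i$ and
$p-\kappa_i/q_i$ in place of $\kappa_i$ and $p$. The point $q$ remains
apparent, and both exponents at $\infty$ increase by $\kappa_i$. By Lemma
\ref{lem:unique} the new equation is the image of \eqref{eqn:fuchs} under
$s_i$. The two equations have the same normalized solutions
\eqref{eqn:normal}, and hence the same matrices $M_n$.
\end{proof}

\section{An Okubo System} \label{sec:okubo}

Let $T=\mathrm{diag}(t_1,t_2,t_3)$ and consider the system of Okubo type
\begin{equation} \label{eqn:okubo}
(zI-T)Y'=AY ,
\end{equation}
where the $3\times3$ matrix $A$ has the entries
\begin{equation} \label{eqn:A}
A_{ii}=\kappa_i-1,\qquad
A_{ij}=\kappa_j-\frac{q_j(pq_k+\kappa_0)}{t_{jk}} .
\end{equation}

\begin{lem}[Key Lemma] \label{lem:key}
We have $s_0(A)=A+\kappa_0I$.
\end{lem}

\begin{proof}
The diagonal entries increase by $\kappa_0$. The numerator in
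\eqref{eqn:A} is sent to $(pq_j+\kappa_0)q_k$, so it increases by
$\kappa_0(q_k-q_j)=\kappa_0t_{jk}$. In $A_{ij}$ this cancels the increase
of $\kappa_j$.
\end{proof}

\begin{lem} \label{lem:sub}
If $p\ne0$, the monodromy representation of \eqref{eqn:fuchs} is a
subrepresentation of that of \eqref{eqn:okubo}.
\end{lem}

\begin{proof}
Put $\alpha_i=-q_i/(t_{ij}t_{ik})$ and $\ell_i=\kappa_0q_i-pq_jq_k$, and
consider the following system for two functions $(f,g)$:
\begin{equation} \label{eqn:two}
f'=\sum_i\alpha_iy_i,\qquad g'=\sum_i(\kappa_i-\alpha_i\ell_i)y_i,
\qquad\text{where}\quad y_i=\frac{\ell_if+g}{z-t_i}.
\end{equation}

We first show that \eqref{eqn:two} is equivalent to \eqref{eqn:fuchs}. Its
$2\times2$ coefficient matrix $B(z)$ satisfies
\[
B_{11}=\frac{pP(q)-\kappa_0(z-q)^2}{P(z)},\qquad
B_{12}=\frac{z-q}{P(z)},\qquad
\Tr B=\sum_i\frac{\kappa_i}{z-t_i},
\]
since in each formula both sides vanish at $\infty$ and have the same
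residue at $t_i$, namely $\alpha_i\ell_i$, $\alpha_i$ and $\kappa_i$.
Eliminating $g=(f'-B_{11}f)/B_{12}$, we get $f''-u_1f'+u_2f=0$ with
\begin{align*}
u_1&=\Tr B+B_{12}'/B_{12}=v_1,\\
u_2&=\det B-B_{12}\Bigl(\frac{B_{11}}{B_{12}}\Bigr)'
=\det B+\frac1{P(z)}\Bigl(\frac{pP(q)}{z-q}+\kappa_0(z-q)\Bigr).
\end{align*}
The residues of $B$ have rank at most one, so $\det B$ has at most simple
poles. Thus $u_2$ has the form of $v_2$ in \eqref{eqn:coeff}, with residue
$p$ at $q$. As $z\to\infty$, the matrix $zB$ tends to a triangular matrix
with diagonal entries $-\kappa_0$ and
$\kappa_0+\sum_i\kappa_i=1-\kappa_0-\kappa_4$. Hence
\[
z^2u_2\to-\kappa_0(1-\kappa_0-\kappa_4)+\kappa_0
=\kappa_0(\kappa_0+\kappa_4),
\]
which is (E1). Condition (E2) holds because \eqref{eqn:two} is nonsingular
at $q$. Lemma \ref{lem:unique} now gives $u_2=v_2$.

Next, differentiating $(z-t_i)y_i=\ell_if+g$ yields
\[
(z-t_i)y_i'=(\kappa_i-1)y_i
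+\sum_{j\ne i}\bigl\{\kappa_j+\alpha_j(\ell_i-\ell_j)\bigr\}y_j .
\]
Since $\ell_i-\ell_j=t_{ji}(pq_k+\kappa_0)$, this is \eqref{eqn:okubo} for
the column $Y$ with entries $y_i$. The linear map $(f,g)\mapsto Y$ has
rational coefficients, so it commutes with analytic continuation. If
$p\neq0$, the three numbers $pq_k+\kappa_0$ do not all vanish. Then the
$\ell_i$ are not all equal, and the map is injective.
\end{proof}

The equivalence of \eqref{eqn:fuchs} and \eqref{eqn:two} holds for $p=0$ as
well. As \eqref{eqn:two} depends polynomially on $(q,p,\kappa)$, it follows
that $x$ is a continuous function of $(q,p,\kappa)$.

\section{Comparison of Eigenvalues} \label{sec:eigen}

Let $\gamma$ be a smooth, positively oriented, simple closed curve in
$\C\setminus\{t_1,t_2,t_3\}$. For an arbitrary $3\times3$ matrix $A$, let
$N(A)$ denote the monodromy of \eqref{eqn:okubo} along $\gamma$.

\begin{lem} \label{lem:loop}
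If $\rho\ne1$ is an eigenvalue of $N(A)$, then $\e(\mu)\rho$ is an
eigenvalue of $N(A+\mu I)$ for every $\mu\in\C$.
\end{lem}

We postpone the proof to the next section and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat the generators. Indeed, the diagram for a product of
generators then commutes on a dense open subset of $\E_t(\kappa)$, and by
continuity wherever the product is defined. By Lemma \ref{lem:gauge} only
$s_0$ remains. Take a point with $p\ne0$ at which $s_0$ is defined, and mark
the objects attached to its image with a bar.

Choose $\gamma$ freely homotopic to $\gamma_j\gamma_k$, so that it encloses
$t_j$ and $t_k$ but not $t_i$. Let $m$ be the monodromy of
\eqref{eqn:fuchs} along $\gamma$, let $A$ be the matrix \eqref{eqn:A}, and
put $\nu=\kappa_j+\kappa_k$. Liouville's formula gives
\[
\det m=\e(\nu)=\det N(A).
\]
By Lemma \ref{lem:sub}, the eigenvalues of $N(A)$ are therefore those of $m$
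together with $1$. The same holds at the image point: in view of Lemma
\ref{lem:key}, the eigenvalues of $N(A+\kappa_0I)$ are those of $\bar m$
together with $1$.

Suppose for the moment that none of $\nu$, $\nu+\kappa_0$, $\nu+2\kappa_0$
is an integer. The two eigenvalues of $m$ have product $\e(\nu)$, so one of
them, say $\rho$, lies outside $\{1,\e(-\kappa_0)\}$. By Lemma
\ref{lem:loop}, $\e(\kappa_0)\rho$ is an eigenvalue of $N(A+\kappa_0I)$.
Being different from $1$, it is an eigenvalue of $\bar m$. Since
$\bar\nu=\nu+2\kappa_0$, the two matrices
\[
\e(-\nu/2)\,m,\quad \e(-\bar\nu/2)\,\bar m\ \in SL_2(\C)
\]
share the eigenvalue $\e(-\nu/2)\rho$, and so have equal traces. By
\eqref{eqn:normal} these traces are $x_i$ and $\bar x_i$. Thus
$\bar x_i=x_i$, and continuity removes the restriction on $\kappa$.

It remains to consider $\theta$. For $i=1,2,3$ we have
\[
\tfrac12\theta_i=\cos\pi(\kappa_j+\kappa_k)+\cos\pi(1-\kappa_i-\kappa_4)
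+\cos\pi(\kappa_j-\kappa_k)-\cos\pi(\kappa_i-\kappa_4),
\]
and $s_0$ exchanges the first two terms while fixing the others. Finally
$\bar\theta_4=\theta_4$, because the point $x=\bar x$ lies on both
$\Su(\theta)$ and $\Su(\bar\theta)$.
\end{proof}

\section{Euler Transformation along a Loop} \label{sec:euler}

\begin{proof}[Proof of Lemma \ref{lem:loop}]
Parametrize the curve by $z=\gamma(\xi)$, $\xi\in\mathbb{R}$, with period
$1$ and nonzero velocity. We regard \eqref{eqn:okubo} as an equation on the
$\xi$-line, a prime still meaning $d/dz$. By hypothesis it has a solution
$Y\not\equiv0$ with $Y(\xi+1)=\rho Y(\xi)$.

Put $w=\gamma(\eta)$. As the curve is simple, $z-w$ has no zero in the strip
$\xi<\eta<\xi+1$, and we fix a continuous branch of $\log(z-w)$ there. The
translation $(\xi,\eta)\mapsto(\xi+1,\eta+1)$ adds $2\pi\sqrt{-1}\,d$ to
this logarithm, where $d$ is the winding number about $0$ of the chord
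$\xi\mapsto\gamma(\xi)-\gamma(\xi+\varepsilon)$ for any
$\varepsilon\in(0,1)$. Taking $\varepsilon$ small, we see that $d$ is the
winding number of the tangent vector. For a positively oriented simple
closed curve this number is $1$, by the theorem of turning tangents
\cite{Hopf}.

For real $\mu>2$ define
\[
Z_\mu(\xi)=\int_{\eta=\xi}^{\xi+1}(z-w)^{\mu-1}\,Y(\eta)\,dw .
\]
By the previous paragraph,
\begin{equation} \label{eqn:mult}
Z_\mu(\xi+1)=\e(\mu)\rho\,Z_\mu(\xi).
\end{equation}
The kernel and its first derivatives vanish at both ends of the interval, so
we may differentiate and integrate by parts without boundary terms. This
gives $Z_\mu'=\int(z-w)^{\mu-1}Y'\,dw$, and hence
\begin{align*}
(zI-T)Z_\mu'&=\int(z-w)^{\mu}\,Y'\,dw+\int(z-w)^{\mu-1}(wI-T)Y'\,dw\\
&=\mu Z_\mu+AZ_\mu .
\end{align*}

For $\mu=3$ we have $Z_3''=2\int Y\,dw$, so that
$Z_3'''=2(\rho-1)Y\not\equiv0$. By continuity, $Z_\mu\not\equiv0$ for all
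real $\mu$ near $3$. For these $\mu$, formula \eqref{eqn:mult} shows that
\[
\det\bigl(N(A+\mu I)-\e(\mu)\rho I\bigr)=0 .
\]
The left-hand side is an entire function of $\mu$, because solutions of a
linear equation depend holomorphically on its parameters. It therefore
vanishes identically.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Characterizing B\"acklund Transformations} \label{sec:unique}

Theorem \ref{thm:main} also characterizes $s$, because $\RH$ is generically
injective. For completeness we include the classical Wronskian argument for
this fact.

\begin{prop}
Let $s\in G$ act on $\K$ by $\sigma$. A meromorphic transformation of
$(q,p,\kappa)$ that acts on $\K$ by $\sigma$ and preserves $x$ is equal
to $s$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to show that $\RH$ is injective on
$\E_t(\kappa)$ for $\kappa$ in a dense open subset of $\K$. Assume that none
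of $\kappa_1,\dots,\kappa_4$ and
$\kappa_1\pm\kappa_2\pm\kappa_3\pm\kappa_4$ is an integer. No product of
eigenvalues, one from each $M_n$, is then equal to $1$, so the monodromy is
irreducible. The seven traces $a_n$, $x_i$ determine its character
\cite{Magnus}, and hence its conjugacy class.

Thus two equations $(q,p)$, $(\hat q,\hat p)$ with the same $x$ have bases
of solutions $(f_1,f_2)$, $(\hat f_1,\hat f_2)$ with the same monodromy
matrices. The function
\[
D=(f_1\hat f_2-f_2\hat f_1)\prod_i(z-t_i)^{-\kappa_i}
\]
is single-valued, and a simultaneous change of the two bases multiplies it
by a nonzero constant. Using bases that diagonalize the local monodromy, we
see from the exponents that $D$ is holomorphic at each $t_i$ and vanishes at
$\infty$ to order at least $2\kappa_0+\kappa_4+\sum_i\kappa_i=1$. Hence
$D=0$, that is, $(\hat f_1,\hat f_2)=R\cdot(f_1,f_2)$ with $R$ meromorphic
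away from the points $t_n$. Comparison of Wronskians shows that $R^2$ is a
nonzero constant multiple of $(z-\hat q)/(z-q)$. This forces $\hat q=q$ and
$R$ to be constant, so the two equations coincide.
\end{proof}

We close with a question. The proof of Lemma \ref{lem:loop} uses neither the
size of $T$ nor the fact that it is diagonal, so the lemma applies to some
systems with irregular singular points. Can the Stokes data of the other
Painlev\'e equations be handled in a similar way, one coordinate and one
contour at a time?

\end{document}
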